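\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{context}{\indent}
\numberwithin{equation}{context}

\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\EG}{\mathsf{E}_G}
\newcommand{\KG}{\mathsf{K}_{G^\ast}}
\newcommand{\GD}{G^{\ast F^\ast}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}

\title{\normalsize\bf ON GELFAND--GRAEV ENDOMORPHISM ALGEBRAS\\
AND FROBENIUS TRANSLATES OF COCHARACTERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-15mm}
\begin{abstract}
\noindent Li and Shotton identified the endomorphism ring of a Gelfand--Graev
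representation of a finite reductive group with the ring of Brauer characters of the dual
group in the defining characteristic $p$, after inverting $p$ and the bad primes. We give a
short proof, based on textbook Deligne--Lusztig theory, in which only $p$ is inverted. It
rests on an explicit formula for the central element of the group algebra attached to a
Brauer character of the dual group.
\end{abstract}

\begin{context}\label{sec-intro}
{\bf Introduction.}\;--- Throughout, $q$ is a power of a prime $p$ and
$k=\overline{\mathbb{F}}_q$. We are given a connected reductive group $G$ over
$\mathbb{F}_q$ with Frobenius $F$, a dual pair $(G^\ast,F^\ast)$, and a ring $\Lambda$ with
$\Zb[\frac1p]\subset\Lambda\subset\Qb$. Take a nondegenerate character $\psi$ of $U^F$,
where $U$ is the unipotent radical of an $F$-stable Borel subgroup, and put
$e_\psi=|U^F|^{-1}\sum_{u\in U^F}\psi(u^{-1})u$. The Gelfand--Graev representation is
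$\Lambda G^Fe_\psi$, and its endomorphism ring is the commutative algebra
\[
  \Lambda\EG=e_\psi\Lambda G^Fe_\psi .
\]
On the dual side, let $\KG$ be the Grothendieck ring of finite-dimensional $k\GD$-modules,
and let $\cC$ be the algebra of $\Qb$-valued functions on the semisimple (that is,
$p$-regular) conjugacy classes of $\GD$. Once we have chosen
$(\mathbb{Q}/\mathbb{Z})_{p'}\simeq k^\times\hookrightarrow\Qb^\times$, there are standard
identifications
\begin{equation}\label{identify}
  \Qb\EG=\cC=\Qb\KG .
\end{equation}
The first comes from Lusztig series and is recalled in Section~\ref{sec-prelim}; the second
is given by Brauer characters. We prove:

\medskip
{\bf Main theorem.} {\it For every $G$ and every $\Lambda$ as above, we have
$\Lambda\EG=\Lambda\KG$ under (\ref{identify}).}
\medskip

{\bf Relation with earlier work.} Li \cite[Thm.\;2.3]{Li} proved this equality when the
order of the Weyl group is invertible in $\Lambda$. Li and Shotton \cite{LiSh} proved it
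when the bad primes for $G$ are invertible in $\Lambda$, and they expected that hypothesis
to be unnecessary. Their proof uses Lusztig's expansion of almost characters in terms of
unipotent characters, whose denominators are inspected type by type. Eteve \cite{Et} gave
another proof, for $G$ with connected centre and coefficients $\Zb_\ell$ with $\ell$ good,
by means of categorical traces of monodromic Hecke categories. The case of $\mathrm{GL}_n$
goes back, in the language of invariant theory, to Helm \cite{Hel} and Helm--Moss
\cite{HeMo}.

The proof below uses no almost characters, no classification of unipotent characters or of
root systems, no Curtis homomorphisms and no Hecke categories. Nor does it appeal to any
result of \cite{Li}, \cite{LiSh} or \cite{Et}.

{\bf On the proof of the main theorem.} Each $f\in\cC$ defines a central element $z_f$ of
$\Qb G^F$, acting by $f(x)$ on the Lusztig series of $x$. The heart of the matter is that
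\begin{equation}\label{key}
  z_\pi\in\mathbb{Z}[\tfrac1p]G^F\quad\mbox{for all }\pi\in\KG .
\end{equation}
This gives $\Lambda\KG\subset\Lambda\EG$ at once, and the opposite inclusion then follows
from the orthogonality relations for Brauer characters.

To prove (\ref{key}), we write each coefficient of $z_\pi$ as a sum over pairs $(S,\mu)$,
where $S$ is an $F$-stable maximal torus and $\mu$ is a weight of $\pi$, viewed as a
cocharacter (Sections \ref{sec-central} and \ref{sec-weights}). The new step is to sum over
$S$ first, keeping $\mu$ fixed (Section \ref{sec-levi}). The tori that occur are exactly the
$F$-stable maximal tori of one Levi subgroup, the centraliser of all the Frobenius
translates of $\mu$. Their contributions add up to the Lusztig induction of a Steinberg
character, and this has integral values.

Several ingredients are borrowed. The duality argument with the form $\tau$ below is that of
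\cite{Li} and \cite{LiSh}. Our $\tau(z_\pi g)$ is the function $\widetilde\tau(g,\pi)$ of
\cite[Sec.\;6]{LiSh}, and that paper also applies the character formula to it and uses a
central extension of $G^\ast$ to obtain weights. Formulae for the elements $z_f$ in terms of
Deligne--Lusztig induction are familiar; see for instance \cite{LaLe}. An $\ell$-adic
counterpart of the map $\pi\mapsto z_\pi$, defined on the ring of functions on the Frobenius
fixed points of the Chevalley quotient of the dual group, is constructed categorically in
\cite{Et}. Finally, reaching an $F$-stable Levi subgroup by intersecting Frobenius
translates is modelled on the partition of partial flag varieties due to B\'edard and
Lusztig (\cite{Be}, \cite{Lu2}).
\end{context}

\begin{context}\label{sec-prelim}
{\bf Preliminaries.}\;--- We collect the standard facts that will be used. For a connected
reductive group $L$ over $\mathbb{F}_q$, we write $\cT_L$ for the set of its
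Frobenius-stable maximal tori, $\St_L$ for its Steinberg character, and $\epsilon_L$ for
$-1$ raised to its $\mathbb{F}_q$-rank. Characters are extended linearly to group algebras.
Character and cocharacter groups of tori are denoted by $X(\cdot)$ and $Y(\cdot)$.

{\bf Tori and duality} (\cite[Sec.\;5]{DeLu}, \cite[Ch.\;3--4]{Ca}). Let
$\zeta_n\in k^\times$ correspond to $1/(q^n-1)$. If $\mu$ is a cocharacter of an $F$-stable
torus $S$ and is defined over $\mathbb{F}_{q^n}$, put
\begin{equation}\label{norm}
  N(\mu)=\prod_{i=0}^{n-1}F^i(\mu(\zeta_n)).
\end{equation}
This does not depend on $n$, and $N:Y(S)\to S^F$ is a surjective homomorphism. Visibly,
$N(\mu)$ does not depend on the ambient torus either, and $N$ commutes with conjugation by
$F$-fixed elements.

Duality matches the $G^F$-classes in $\cT_G$ with the $\GD$-classes in $\cT_{G^\ast}$. If
$S$ and $S^\ast$ are matched, then $|N_G(S)^F|=|N_{G^\ast}(S^\ast)^{F^\ast}|$, and there is
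a Frobenius-equivariant identification $Y(S)=X(S^\ast)$, obtained from the one for the
reference tori by conjugating in $G$ and in $G^\ast$. It yields an isomorphism
$S^{\ast F^\ast}\to\Irr(S^F)$, $x\mapsto\widehat x$, characterised by
\begin{equation}\label{duality}
  \widehat x(N(\mu))=\mu(x)\qquad(\mu\in Y(S)=X(S^\ast)).
\end{equation}
The $\GD$-class of $x$ depends only on the $G^F$-class of $(S,\widehat x)$. For $f\in\cC$ we
may therefore set $f(S,\widehat x)=f(x)$.

For $x\in\GD$ semisimple, $\St_{G^\ast}(x)=\pm|C_{G^\ast}(x)^{\circ F^\ast}|_p$, and the
number of $F^\ast$-stable maximal tori of $C_{G^\ast}(x)^\circ$ is the square of this number
(\cite[Thms.\;6.5.9 and 3.4.1]{Ca}). Thus
\begin{equation}\label{sigma}
  \sigma(x):=\St_{G^\ast}(x)^2=\#\{S^\ast\in\cT_{G^\ast}:x\in S^\ast\}
  \quad\mbox{is a power of }p.
\end{equation}

{\bf Deligne--Lusztig characters.} The regular character of $G^F$ and the Steinberg
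character of $L^F$ are given by (\cite[Prop.\;7.5 and Cor.\;7.14]{DeLu})
\begin{align}
  \mathrm{reg}&=\frac1{|U^F|}\sum_{S\in\cT_G}\ \sum_{\theta\in\Irr(S^F)}
     \epsilon_G\epsilon_S\,R_S^G(\theta),\label{reg}\\
  \St_L&=\frac1{|L^F|}\sum_{S\in\cT_L}\epsilon_L\epsilon_S\,|S^F|\,R_S^L(\one).\label{st}
\end{align}
If $g=su$ is the Jordan decomposition of $g\in G^F$ and $C=C_G(s)^\circ$, then $u\in C^F$
and (\cite[Thm.\;4.2]{DeLu})
\begin{equation}\label{char}
  R_S^G(\theta)(g)=\frac1{|C^F|}\sum_{a\in G^F,\ {}^aS\subset C}
     R_{{}^aS}^C(\one)(u)\;{}^a\theta(s).
\end{equation}
The characters $R_S^C(\one)$ take values in $\mathbb{Z}$.

By a Levi subgroup of $C$ we mean the centraliser of a torus of $C$. If $L$ is an $F$-stable
one, Lusztig induction $R_L^C$ (for any choice of parabolic subgroup) takes virtual
characters to virtual characters, and $R_L^C\circ R_S^L=R_S^C$ for $S\in\cT_L$ (\cite{Lu},
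\cite[Sec.\;9.1]{DiMi}). Applying it to (\ref{st}), we see that
\begin{equation}\label{ind-st}
  \frac1{|L^F|}\sum_{S\in\cT_L}\epsilon_L\epsilon_S\,|S^F|\,R_S^C(\one)=R_L^C(\St_L).
\end{equation}
The left side has rational values and the right side is a virtual character, so these values
lie in $\mathbb{Z}$.

{\bf Lusztig series} (\cite[Ch.\;11--12]{DiMi}, \cite{Cu}). The set $\Irr(G^F)$ is
partitioned into rational series $\mathcal{E}_x$, indexed by the semisimple classes of
$\GD$, in such a way that all constituents of $R_S^G(\widehat x)$ lie in $\mathcal{E}_x$.
The character $\Gamma$ of $\Qb G^Fe_\psi$ is a sum $\sum_x\chi_x$ with exactly one
$\chi_x\in\mathcal{E}_x$ for each class, and
\begin{equation}\label{gg}
  R_S^G(\theta)(e_\psi)=\langle R_S^G(\theta),\Gamma\rangle=\epsilon_G\epsilon_S .
\end{equation}
The first identification in (\ref{identify}) sends $h\in\Qb\EG$ to the function
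$x\mapsto\chi_x(h)$. (Some conventions differ from ours by $x\mapsto x^{-1}$. This is
harmless, since that substitution preserves $\KG$.)
\end{context}

\begin{context}\label{sec-central}
{\bf Central elements and the form $\tau$.}\;--- For $f\in\cC$, let $z_f$ be the central
element of $\Qb G^F$ that acts by the scalar $f(x)$ on every member of $\mathcal{E}_x$. As
$\chi_x(e_\psi)=1$, the element of $\Qb\EG$ identified with $f$ is $z_fe_\psi$. Define a
linear form
\[
  \tau:\Qb G^F\longrightarrow\Qb,\qquad
  \tau(b)=|U^F|\cdot(\mbox{coefficient of $1$ in $b$}).
\]

{\bf Lemma.} {\it Let $f\in\cC$, let $g=su\in G^F$ be a Jordan decomposition, and put
$C=C_G(s)^\circ$. Then}
\begin{align}
  \tau(z_fg)&=\frac1{|C^F|}\sum_{S\in\cT_C}\epsilon_G\epsilon_S\,R_S^C(\one)(u)
     \sum_{\theta\in\Irr(S^F)}f(S,\theta)\,\theta(s),\label{tau-g}\\
  \tau(z_fe_\psi)&=\frac1{|\GD|}\sum_{x\in\GD\ \mathrm{semisimple}}\sigma(x)f(x).
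     \label{tau-e}
\end{align}

{\it Proof.} We have $\tau=|U^F|\,|G^F|^{-1}\,\mathrm{reg}$, and $z_f$ acts by
$f(S,\theta)$ on all constituents of $R_S^G(\theta)$. So (\ref{reg}) gives, for
$b\in\Qb G^F$,
\[
  \tau(z_fb)=\frac1{|G^F|}\sum_{S\in\cT_G}\ \sum_{\theta\in\Irr(S^F)}
     \epsilon_G\epsilon_S\,f(S,\theta)\,R_S^G(\theta)(b).
\]
Take $b=g$ and insert (\ref{char}). The change of variables
$(S,\theta)\mapsto({}^aS,{}^a\theta)$ shows that every $a\in G^F$ contributes the same
amount, whence (\ref{tau-g}).

Now take $b=e_\psi$. By (\ref{gg}), and because matched tori have normalisers with equally
many rational points,
\[
  \tau(z_fe_\psi)=\frac1{|G^F|}\sum_{S\in\cT_G}\ \sum_{\theta\in\Irr(S^F)}f(S,\theta)
  =\frac1{|\GD|}\sum_{S^\ast\in\cT_{G^\ast}}\ \sum_{x\in S^{\ast F^\ast}}f(x).
\]
By (\ref{sigma}), this is (\ref{tau-e}).\qed
\end{context}

\begin{context}\label{sec-weights}
{\bf Weights as cocharacters.}\;--- Choose an $F$-equivariant embedding $G\subset H$, where
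$H$ is connected reductive, its scheme-theoretic centre $Z$ is a torus, and $H=GZ$. For
example, divide $G\times T$, with $T\in\cT_G$, by the antidiagonally embedded
scheme-theoretic centre of $G$. Dually we get a surjection $H^\ast\to G^\ast$ whose kernel
is a central torus, and the derived group of $H^\ast$ is simply connected. (If that of
$G^\ast$ is already simply connected, one may take $H=G$.) For $S\in\cT_G$ put
\[
  S_H=SZ=C_H(S)\in\cT_H,\qquad\mbox{so that}\quad S_H\cap G=S.
\]

We use Steinberg's restriction theorem: every simple $kH^{\ast F^\ast}$-module is the
restriction of an algebraic $H^\ast$-module. This is \cite[Thm.\;7.4]{St} for the derived
group $D$ of $H^\ast$. It passes to $H^\ast$ by Clifford theory, because simple $D$-modules
extend to $H^\ast$ and all $k^\times$-valued characters of
$H^{\ast F^\ast}/D^{F^\ast}=(H^\ast/D)^{F^\ast}$ extend to the torus $H^\ast/D$; see also
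\cite[Thm.\;3.10]{Her}.

Fix an irreducible Brauer character $\pi$ of $\GD$. The map $H^{\ast F^\ast}\to\GD$ is onto
by Lang's theorem, so the inflation of $\pi$ is afforded by an algebraic $H^\ast$-module
$V$. Conjugacy classes of cocharacters of $H$ correspond to Weyl group orbits of weights of
$H^\ast$. For a cocharacter $\mu:\mathbb{G}_m\to H$, let $m(\mu)$ be the multiplicity in $V$
of any weight in the corresponding orbit. The function $m$ is invariant under conjugation
and has finite support in each $Y(S_H)$.

\medskip
{\bf Lemma.} {\it For $S\in\cT_G$ and $s\in S^F$, we have}
\begin{equation}\label{fourier}
  \frac1{|S^F|}\sum_{\theta\in\Irr(S^F)}\pi(S,\theta)\,\theta(s)
  =\sum_{\mu\in Y(S_H),\ N(\mu)=s^{-1}}m(\mu).
\end{equation}

{\it Proof.} Let $S_H^\ast\subset H^\ast$ be dual to $S_H$. Its image $S^\ast$ in $G^\ast$
is dual to $S$, and the inclusion $Y(S)\subset Y(S_H)$ is the inclusion
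$X(S^\ast)\subset X(S_H^\ast)$. Let $y\in S_H^{\ast F^\ast}$ have image
$x\in S^{\ast F^\ast}$. By (\ref{duality}), $\widehat y$ restricts to $\widehat x$ on $S^F$.
Decomposing $V$ into weight spaces for $S_H^\ast$, we get
\[
  \pi(S,\widehat y|_{S^F})=\pi(x)=\sum_{\mu\in X(S_H^\ast)}m(\mu)\,\mu(y)
  =\sum_{\mu\in Y(S_H)}m(\mu)\,\widehat y(N(\mu)).
\]
Multiply by $\widehat y(s)$ and average over $\widehat y\in\Irr(S_H^F)$. All characters of
$S^F$ have the same number of extensions to $S_H^F$, so the left side becomes that of
(\ref{fourier}). The right side becomes that of (\ref{fourier}) by orthogonality.\qed
\end{context}

\begin{context}\label{sec-levi}
{\bf The Levi subgroup of a cocharacter.}\;--- Keep $\pi$ and $m$ as in Section
\ref{sec-weights}. Fix $g\in G^F$ with Jordan decomposition $g=su$, and put
$C=C_G(s)^\circ$. Consider the finite set
\[
  \cM=\Big\{\mu\in\bigcup_{S\in\cT_G}Y(S_H)\ :\ m(\mu)\neq0,\ N(\mu)=s^{-1}\Big\}.
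\]
The union is taken inside $\mathrm{Hom}(\mathbb{G}_m,H)$, so one $\mu$ may belong to many
tori. The group $C^F$ acts on $\cM$ by conjugation. For $\mu\in\cM$, let $L_\mu$ be the
centraliser in $G$ of the images of $\mu,\ F\circ\mu,\ F^2\circ\mu,\dots$

\medskip
{\bf Lemma.} {\it Let $\mu\in\cM$.

(i) $L_\mu$ is an $F$-stable Levi subgroup of $C$.

(ii) For $S\in\cT_G$, we have $\mu\in Y(S_H)$ if and only if $S\subset L_\mu$.

(iii) The stabiliser of $\mu$ in $C^F$ is $L_\mu^F$.}
\medskip

{\it Proof.} The images of the $F^i\circ\mu$ lie in a common $F$-stable torus. Together with
$Z$ they therefore generate an $F$-stable torus $A$, and $L_\mu=C_G(A)$.

(i) Since $H=GZ$, we have $A=A_0Z$ with $A_0=(A\cap G)^\circ$. So $L_\mu=C_G(A_0)$, which is
connected, is $F$-stable and contains $A_0$. By (\ref{norm}), $s^{-1}=N(\mu)$ lies in $A$.
Hence $L_\mu\subset C$ and $L_\mu=C_C(A_0)$.

(ii) The torus $S_H$ is $F$-stable and contains $Z$, so $\mu\in Y(S_H)$ if and only if
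$A\subset S_H$. As $S_H=C_H(S)$, this says that $S\subset C_G(A)$.

(iii) An $F$-fixed element that centralises the image of $\mu$ also centralises the image of
each $F^i\circ\mu$.\qed

\medskip
{\bf Proposition.} {\it With $\mu$ running over representatives of the $C^F$-orbits in
$\cM$,}
\begin{equation}\label{formula}
  \tau(z_\pi g)=\sum_{\mu\in\cM/C^F}\epsilon_G\epsilon_{L_\mu}\,m(\mu)\,
     R_{L_\mu}^C(\St_{L_\mu})(u).
\end{equation}
{\it In particular, $\tau(z_\pi g)\in\mathbb{Z}$.}
\medskip

{\it Proof.} Insert (\ref{fourier}) into (\ref{tau-g}) and exchange the two summations:
\begin{align*}
  \tau(z_\pi g)
  &=\frac1{|C^F|}\sum_{S\in\cT_C}\ \sum_{\mu\in\cM\cap Y(S_H)}
      m(\mu)\,\epsilon_G\epsilon_S\,|S^F|\,R_S^C(\one)(u)\\
  &=\frac1{|C^F|}\sum_{\mu\in\cM}m(\mu)\sum_{S\in\cT_{L_\mu}}
      \epsilon_G\epsilon_S\,|S^F|\,R_S^C(\one)(u)&&\mbox{by (i) and (ii)}\\
  &=\sum_{\mu\in\cM/C^F}\frac{m(\mu)}{|L_\mu^F|}\sum_{S\in\cT_{L_\mu}}
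      \epsilon_G\epsilon_S\,|S^F|\,R_S^C(\one)(u)&&\mbox{by (iii).}
\end{align*}
In the last step we used that $m(\mu)$ and the inner sum are constant on $C^F$-orbits. Now
apply (\ref{ind-st}) to each $L_\mu$.\qed

\medskip
{\bf Example.} Let $G=H=\mathrm{GL}_2$ with $q>2$, and let $\pi$ be the natural module. A
cocharacter with $m(\mu)\ne0$ lying in an $F$-stable torus has a maximal torus as its
$L_\mu$, split or not. Formula (\ref{formula}) gives $z_\pi=q^{-1}(c_1-c_2)$, where $c_1$
and $c_2$ are the sums of the conjugacy classes with eigenvalues $\{\zeta_1,1\}$ and
$\{\zeta_2,\zeta_2^q\}$. These classes have $q(q+1)$ and $q(q-1)$ elements, so $z_\pi$ acts
on the trivial representation by $2=\pi(1)$, as it should.

\medskip
{\bf End of proof of the main theorem.} Let $\pi$ run over the irreducible Brauer characters
of $\GD$, which form a $\mathbb{Z}$-basis of $\KG$. The coefficient of $g^{-1}$ in $z_\pi$
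is $\tau(z_\pi g)/|U^F|$, and $|U^F|$ is a power of $p$. So the proposition proves
(\ref{key}). Since $\pi$ is identified with $z_\pi e_\psi=e_\psi z_\pi e_\psi$, we obtain
$\Lambda\KG\subset\Lambda\EG$.

Conversely, let $h\in\Lambda\EG$. For each $\pi$ the product $h\pi$ lies in
$\Lambda\EG\subset\Lambda G^F$, by the inclusion just proved. Viewing $h$ as an element of
$\cC$ and applying (\ref{tau-e}) to $f=h\pi$, we find that
\[
  c_\pi:=\frac1{|\GD|}\sum_{x\ \mathrm{semisimple}}\sigma(x)h(x)\pi(x)=\tau(h\pi)
  \in\Lambda .
\]
Let $\Phi_\pi\in\KG$ be the Brauer character of the contragredient of the projective cover
of $\pi$. Brauer's orthogonality relations (\cite[Sec.\;18.1]{Se}) say that $(\Phi_\pi)$ and
$(\pi)$ are dual bases of $\cC$ for the pairing $|\GD|^{-1}\sum_xf(x)f'(x)$. Hence
\[
  \sigma h=\sum_\pi c_\pi\Phi_\pi\in\Lambda\KG .
\]
Finally, $\sigma$ lies in $\KG$, being the restriction of the character $\St_{G^\ast}^2$ to
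the $p$-regular classes. Multiplication by $\sigma$ on $\KG$ has determinant
$\prod_x\sigma(x)$, the product being over the semisimple classes, and this is a power of
$p$ by (\ref{sigma}). So $\sigma$ is a unit of $\Lambda\KG$, and $h\in\Lambda\KG$.\qed
\end{context}

\end{document}
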